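\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proof}[1]{\par\smallskip\noindent{\bf Proof#1.}}
\newcommand{\qed}{\penalty 500\hfill$\square$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf 1}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}

\title{Boundary blow-up solutions in Lipschitz domains: asymptotics and a counter-example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Costin and Dupaigne proved that in a ball, the difference of two boundary blow-up solutions of $\Delta u=f(u)$ tends to zero at the boundary, whenever $f$ is nonnegative at infinity and satisfies the Keller-Osserman condition. We prove the same, with no further assumption on $f$, in every bounded $C^1$ domain and in every domain with small Lipschitz constant. We also give a rate, whose range of exponents is optimal for $C^1$ domains. The result does not extend to all Lipschitz domains: in each dimension $N\ge4$, we construct one that carries two blow-up solutions with unbounded difference.
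\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded domain of $\R^N$, $N\ge2$, and let $f:\R\to\R$ be locally Lipschitz. This paper deals with the solutions $u\in C^2(\Omega)$ of
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta u&=f(u)&\quad&\text{in $\Omega$,}\\
u&=+\infty&&\text{on $\partial\Omega$,}
\end{aligned}
\right.
\end{equation}
known as boundary blow-up, or large, solutions. The second line means that $u(x)\to+\infty$ as $d(x)=\dist(x,\partial\Omega)\to0$. We make two assumptions on $f$:
\begin{equation}\label{positivity}
f(a)>0\quad\text{and}\quad f\ge0\ \text{ on $[a,+\infty)$,}\qquad\text{for some $a\in\R$,}
\end{equation}
\begin{equation}\label{KO}
\int^{+\infty}\frac{dt}{\sqrt{F(t)}}<+\infty,\qquad\text{where } F(t)=\int_a^tf(s)\,ds.
\end{equation}
Given \eqref{positivity}, the Keller-Osserman condition \eqref{KO} is the classical criterion for existence, see \cite{keller,osserman,ddgr}. Solutions need not be unique. For instance, there are infinitely many when $f(u)=u^2\sin^2u$, see \cite{ddgr}.

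Nevertheless, O. Costin and L. Dupaigne \cite[Theorem 1.1]{cd} showed that \emph{if $\Omega$ is a ball}, then any two solutions satisfy
\begin{equation}\label{limit}
\lim_{x\to\partial\Omega}\big(u_1(x)-u_2(x)\big)=0,
\end{equation}
with the rate $|u_1-u_2|\le C\int_{u_2}^{+\infty}dt/F$. Their proof rests on the radial ODE. We ask in which domains \eqref{limit} holds for \emph{every} $f$ satisfying \eqref{positivity} and \eqref{KO}.

We say that $\Omega$ has Lipschitz constant at most $\eps_0$ if, near each boundary point and in suitable orthonormal coordinates, it is the epigraph of an $\eps_0$-Lipschitz function. A $C^1$ domain has this property for every $\eps_0>0$.

\begin{thm}\label{theorem main}
Given $N\ge2$ and $\alpha\in(0,1)$, there exists $\eps_0=\eps_0(N,\alpha)>0$ with the following property. Let $\Omega\subset\R^N$ be a bounded domain with Lipschitz constant at most $\eps_0$, and let $f$ be locally Lipschitz and satisfy \eqref{positivity}, \eqref{KO}. Then any two solutions $u_1,u_2$ of \eqref{main} satisfy \eqref{limit}. More precisely, for some constant $C$ and all $x$ near $\partial\Omega$,
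\begin{equation}\label{rate}
|u_1(x)-u_2(x)|\le C\left(\int_{\max(u_1(x),u_2(x))}^{+\infty}\frac{dt}{F(t)}\right)^{\alpha}.
\end{equation}
In particular, if $\Omega$ is a bounded $C^1$ domain, then \eqref{limit} holds, and so does \eqref{rate} for every $\alpha\in(0,1)$.
\end{thm}

In the ball, \cite{cd} reaches the exponent $\alpha=1$. For $C^1$ domains, the restriction $\alpha<1$ is necessary.

\begin{pro}\label{pro exponent}
There exist a bounded $C^1$ domain $\Omega\subset\R^2$, a function $f\in C^\infty(\R)$ equal to $e^{2u}$ for large $u$, and two solutions of \eqref{main} for which \eqref{rate} fails with $\alpha=1$ and $F(u_1)-F(u_2)$ is unbounded.
\end{pro}

One would now expect \eqref{limit} to hold in all Lipschitz domains. This is false.

\begin{thm}\label{theorem counter}
Let $N\ge4$. There exist a bounded Lipschitz domain $\Omega\subset\R^N$, a nonnegative $f\in C^\infty(\R)$ satisfying \eqref{positivity}, \eqref{KO}, and two solutions $u_1>u_2$ of \eqref{main} such that
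$$
\limsup_{x\to\partial\Omega}\big(u_1(x)-u_2(x)\big)=+\infty.
$$
\end{thm}

\begin{rem}
Outside the ball, the earlier results known to us put extra conditions on $f$, of two kinds.

The first kind ensures that every solution differs by $o(1)$ from a one-dimensional profile. See A.C. Lazer and P.J. McKenna \cite{lm}, and \cite[Theorem 1.10]{cd} for domains with inner and outer sphere conditions. This approach already breaks down when $F(u)\sim u^4$.

The second kind concerns nondecreasing $f$, for which \eqref{limit} amounts to uniqueness, and adds a structural hypothesis. Costin, Dupaigne and O. Goubet \cite{cdg} treat mean-convex $C^3$ domains with $\sqrt F$ convex at infinity. J. L\'opez-G\'omez, L. Maire and L. V\'eron \cite{lmv} treat Lipschitz domains under a Keller-Osserman condition on the increments of $f$. S. Kim \cite{kim} treats convex and $C^{1,1}$ domains under convexity and growth conditions on powers of $F$.
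\end{rem}

\begin{rem}
We leave two questions open: whether \eqref{limit} holds in every Lipschitz domain when $N=2,3$, and whether $\alpha=1$ is admissible in every smooth domain.
\end{rem}

Let us describe the proof of Theorem \ref{theorem main}. Nothing is known about $f(u_1)-f(u_2)$, so we compare two solutions at different points where they take the \emph{same value} $t$. Suppose that one of them has gradient at most $G(t)$ on its level set of height $t$. A two-point maximum principle then bounds the distance between the two level sets by, roughly, a solution $\theta(t)$ of
$$
G^2\theta''+3f\theta'=0.
$$
In one dimension, $GG'=f$, so $\theta=\int_t^{+\infty}G^{-3}$ and $|u_1-u_2|\lesssim\theta G\to0$. We show that the relation $GG'=f$ survives in an integrated form, up to small powers, however wildly $f$ oscillates.

The two-point argument adapts L. Caffarelli's sup-convolutions with variable radius \cite{caffarelli}. It is also close to the two-point functions on level sets of J.-P. Rosay and W. Rudin \cite{rr} and B. Weinkove \cite{weinkove}. The gradient estimate uses the $P$-function $|\nabla u|^2-2F(u)$ (see L. Modica \cite{modica}, and \cite{bm,cdg} for large solutions), together with the equation for quotients of derivatives exploited in \cite{bcn}.

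\medskip\noindent{\bf Outline of the paper}
\begin{enumerate}
\item In Section \ref{section ordering}, we place a reference solution $V$ below $u_1$ and $u_2$ in a collar of the boundary.
\item Section \ref{section level} contains the two-point maximum principle, and Section \ref{section gradient} the estimate of $\nabla V$.
\item These are combined in Section \ref{section asymptotics} to prove Theorem \ref{theorem main}.
\item Proposition \ref{pro exponent} and Theorem \ref{theorem counter} are proved in Sections \ref{section example} and \ref{section counter}.
\end{enumerate}

\noindent{\bf Notation}

\noindent The letters $C,c$ stand for positive constants that may change from line to line. We write $\hat z=z/|z|$ for $z\in\R^N\setminus\{0\}$, and $B_r=B_r(0)$. Since $f$ is locally Lipschitz, solutions belong to $W^{3,q}_{loc}$ for all $q<\infty$.

\section{Ordering solutions}\label{section ordering}
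We start with a version of the standard construction of minimal solutions, compare \cite{ddgr,cd}. Let $\omega$ be a bounded Lipschitz open set whose boundary is the disjoint union of two compact sets $\Gamma_0$ (possibly empty) and $\Gamma_\infty$. Let $g\ge0$ be locally Lipschitz, with $g(T)=0$. A \emph{barrier} is a continuous function $Z\ge T$ on an open set $\omega'\subset\omega$, such that $\Delta Z\le g(Z)$ in the sense of distributions and $Z\to+\infty$ at each point of $\partial\omega'\setminus\Gamma_0$.

\begin{lem}\label{lemma minimal}
Assume that each point of $\omega\cup\Gamma_0$ has a neighbourhood $\mathcal N$ such that some barrier is defined and bounded in $\mathcal N\cap\omega$. Then there exists $V\in C^2(\omega)\cap C(\omega\cup\Gamma_0)$, $V\ge T$, lying below every barrier, such that
$$
\Delta V=g(V)\ \text{ in $\omega$},\qquad V=T\ \text{ on $\Gamma_0$},\qquad V=+\infty\ \text{ on $\Gamma_\infty$}.
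$$
\end{lem}
\proof{} Fix $m>T$ and a Lipschitz constant $K$ of $g$ on $[T,m]$. Starting from $V^0=T$, solve
$$
(-\Delta+K)V^{j+1}=KV^j-g(V^j)
$$
with data $T$ on $\Gamma_0$ and $m$ on $\Gamma_\infty$. Then $T\le V^j\le V^{j+1}\le m$, and $V^j$ converges to a solution $V_m\in C(\overline\omega)$ of $\Delta V_m=g(V_m)$ with these data.

Let $Z$ be a barrier and suppose that $V^j\le Z$. On the set $\{V^{j+1}>Z\}$ we have $(-\Delta+K)(V^{j+1}-Z)\le0$, so this set is empty by the maximum principle. Hence $V_m\le Z$. The same induction gives $V_m\le V_{m+1}$. By elliptic regularity, $V=\lim V_m$ is a solution, and it blows up on $\Gamma_\infty$. Near $\Gamma_0$, the functions $V_m-T\ge0$ are subharmonic, uniformly bounded and zero on $\Gamma_0$. Comparison with a harmonic function shows that $V\to T$ there.
\qed

We now set up the proof of Theorem \ref{theorem main}. Choose $\eta\in(0,1/4)$ such that
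\begin{equation}\label{eta}
\frac{1-4\eta}{1+\eta}=\alpha.
\end{equation}
Let $L>0$ be a small number, to be fixed in terms of $N$ and $\eta$ only, and put $\delta=L^2$. The statement of the theorem is invariant under dilations of $\Omega$, which multiply $f$ by a positive constant.

\begin{lem}\label{lemma rho}
Let $\eps_0=c\delta$, with $c=c(N)$ small. After a dilation of $\Omega$, there exist a Lipschitz function $\rho_0$ and a smooth function $\rho$ on $\{x\in\R^N:d(x)<9\}$ such that $\rho_0>0$ in $\Omega$, $\rho_0<0$ outside $\overline\Omega$, and
\begin{equation}\label{rho}
|\rho-\rho_0|+|\nabla\rho-\nabla\rho_0|+\big||\nabla\rho|-1\big|+|D^2\rho|+|D^3\rho|\le\delta\qquad\text{a.e.}
\end{equation}
\end{lem}
\proof{} Cover $\partial\Omega$ by finitely many balls $B^i$ in which $\Omega=\{\phi_i>0\}$, where $|\nabla\phi_i-n_i|\le\eps_0$ for a constant unit vector $n_i$. Near a point $x_0\in\partial\Omega\cap B^i\cap B^j$, the set $\Omega-x_0$ contains the cone $\{z\cdot n_i>\eps_0|z|\}$ and misses the cone $\{z\cdot n_j<-\eps_0|z|\}$. Taking $z$ in the direction of $n_i-n_j$ gives $|n_i-n_j|\le2\eps_0$.

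Let $\rho_0=\sum\zeta_i\phi_i$, where $(\zeta_i)$ is a smooth partition of unity near $\partial\Omega$ subordinate to $(B^i)$. If $h$ is small, then for each $x_0\in\partial\Omega$ there is a unit vector $n$ such that $|\nabla\rho_0-n|\le3\eps_0+Ch\le4\eps_0$ a.e. in $B_h(x_0)$. Dilate $\Omega$ and the graph of $\rho_0$ so that $h=10$. The convolution $\rho$ of $\rho_0$ with a fixed radial mollifier supported in $B_1$ satisfies \eqref{rho}.
\qed

Given the solutions $u_1,u_2$, define the collar $A$ and its inner boundary $\Sigma$ by
$$
A=\{x\in\Omega:\ d(x)<1,\ \rho_0(x)<\tau\},\qquad\Sigma=\{x\in\Omega:\ d(x)<1,\ \rho_0(x)=\tau\},
$$
where $0<\tau\le\delta$. If $x\in\Omega$ and $d(x)\le1$, then $\rho_0$ decreases at rate at least $1/2$ along the ray from $x$ in the direction $-\nabla\rho(x)$, until the ray meets $\partial\Omega$. So $d(x)\le2\rho_0(x)$. It follows that $A$ is a Lipschitz open set with boundary $\partial\Omega\cup\Sigma$, and that each component of $A$ reaches $\partial\Omega$.

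We fix $\tau$ so small that $u_1,u_2\ge a+1$ in $A$, and truncate the nonlinearity:
$$
g(t)=\min\big(1,(t-a)^+\big)f(t)\ge0,\qquad F_0(t)=\int_a^tg(s)\,ds.
$$
Then $\Delta u_i=g(u_i)$ in $A$, so both $u_i$ are barriers for $\omega=A$, $\Gamma_0=\Sigma$, $T=a$. Lemma \ref{lemma minimal} and the strong maximum principle yield $V$ such that
\begin{equation}\label{V}
\Delta V=g(V),\quad a<V\le\min(u_1,u_2)\ \text{ in $A$},\qquad V|_\Sigma=a,\quad V|_{\partial\Omega}=+\infty.
\end{equation}
Finally, we fix a level $t_0>\max_\Sigma\max(u_1,u_2)$.

\section{Comparing level sets}\label{section level}
For $x,y\in\overline A$, let
$$
\Phi(x,y)=\rho(y)-\rho(x)-\mu(x)|y-x|,\qquad\text{where }\mu=L(1+\rho-\rho^2).
$$
Roughly, $\Phi(x,y)>0$ when $y-x$ lies in a wide cone around the inner normal. Since $|\rho|\le2\delta$ in $\overline A$, we have $\Phi<0$ when $|y-x|\ge1$. Using \eqref{rho} on the segment $[x,y]$ when $|y-x|<1$, we find
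\begin{equation}\label{Phi}
\Phi(x,y)>0\quad\Longrightarrow\quad|y-x|<1,\quad\Phi(x,y)\le\min\big(\rho_0(y)-\rho_0(x),\,2|y-x|\big).
\end{equation}

\begin{lem}\label{lemma two point}
If $L$ is small enough, depending on $N$ and $\eta$, the following holds.
\begin{itemize}
\item[(i)] $\Phi(x,y)\le0$ for all $x,y\in A$ such that $V(x)\le V(y)$.
\item[(ii)] Let $\theta\in C^2([t_0,+\infty))$ be positive and nonincreasing, with $\theta(t_0)\ge1$. Assume that for $t>t_0$,
\begin{equation}\label{theta}
\left(\theta''(t)+\eta\frac{\theta'(t)^2}{\theta(t)}\right)|\nabla V|^2+3g(t)\theta'(t)\le0\qquad\text{on $\{V=t\}$.}
\end{equation}
Then, for $i=1,2$, we have $\Phi(x,y)\le\theta(t)$ whenever $x,y\in A$, $t\ge t_0$ and $V(x)\le t\le u_i(y)$.
\end{itemize}
\end{lem}
\proof{} We treat both cases at once. In case (i), put $U=V$, $\theta\equiv0$, $t_*=a$. In case (ii), put $U=u_i$, $t_*=t_0$. Suppose by contradiction that
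$$
m=\sup\big\{\Phi(x,y)-\theta(t):\ x,y\in A\cup\Sigma,\ t\ge t_*,\ V(x)\le t\le U(y)\big\}>0.
$$
In this proof, $C$ depends on $N$ only.

\step{Step 1: first order conditions.} By \eqref{Phi}, along a maximizing sequence $y$ stays away from $\partial\Omega$ and $x$ stays away from $\Sigma$. So $t\le U(y)$ is bounded, and $x$ stays away from $\partial\Omega$ too. The supremum is therefore attained at some $(x,y,t)$, with $x\in A$ and $z:=y-x\ne0$.

We have $t>t_*$. In case (i) this is because $V(x)>a$, and in case (ii) because $\Phi\le\tau<\theta(t_0)$. Since $U\le t_*$ on $\Sigma$, it follows that $y\in A$. Let
\begin{align*}
X&=-\nabla_x\Phi=\nabla\rho(x)+|z|\nabla\mu(x)-\mu(x)\hat z,\\
Y&=\nabla_y\Phi=\nabla\rho(y)-\mu(x)\hat z.
\end{align*}
Both vectors equal $\nabla\rho(x)+O(L)$, and $X-Y=L|z|\big(\nabla\rho(x)+O(L)\big)$. Hence $(X-Y)\cdot Y>0$, and
\begin{equation}\label{XY}
|X|\ge|Y|\ge\tfrac12,\qquad|X-Y|\le2L|z|.
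\end{equation}
As $X$ and $Y$ are nonzero, both constraints are active: $V(x)=t=U(y)$. By maximality, $V>t$ wherever $\Phi(\cdot,y)>\Phi(x,y)$, so that
$$
\nabla V(x)=-p\hat X\qquad\text{for some }p\ge0.
$$
Likewise, $U<t$ in the set where $\Phi(x,\cdot)>\Phi(x,y)$, whose boundary is smooth near $y$. Since $U$ is subharmonic, Hopf's lemma gives $\nabla U(y)\neq0$.

\step{Step 2: moving the two points together.} Put
$$
\sigma=|\theta'(t)|\,p,\qquad\kappa=\frac{|X|+\sigma}{|Y|}.
$$
Let $R$ be the rotation in the plane of $X$ and $Y$ that sends $\hat X$ to $\hat Y$, with $R=I$ if $\hat X=\hat Y$. By \eqref{XY}, the matrix $J=\kappa R-I$ and the number $\kappa$ satisfy
\begin{equation}\label{J}
|J|\le C(L|z|+\sigma),\qquad|Y|(\kappa-1)\ge\sigma.
\end{equation}
The implicit function theorem gives a $C^2$ function $q$ near $0\in\R^N$, with $q(0)=0$, such that
\begin{equation}\label{implicit}
\Phi\big(x+h,y(h)\big)-\theta\big(V(x+h)\big)=m,\qquad\text{where }y(h)=y+\kappa Rh+q(h)\hat Y.
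\end{equation}
Our choice of $\kappa$ and $R$ gives $-X+\kappa R^TY-\theta'(t)\nabla V(x)=0$, so $\nabla q(0)=0$.

We have $U(y(h))\le V(x+h)$ for small $h$. Otherwise, moving $y(h)$ slightly in the direction $Y$ would produce an admissible triple, at the level $V(x+h)$, with a value larger than $m$. Thus $V(x+h)-U(y(h))$ has a local minimum at $h=0$. Its gradient vanishes there, so $\nabla U(y)=-(p/\kappa)\hat Y$, and in particular $p>0$. Its Laplacian is nonnegative, that is,
$$
g(t)-\kappa^2g(t)+\frac p\kappa\Delta q(0)\ge0.
$$
Since $g\ge0$ and $\kappa(\kappa^2-1)\ge2(\kappa-1)$, \eqref{J} gives $|Y|\Delta q(0)\ge2|\theta'(t)|g(t)$. Taking the Laplacian of \eqref{implicit} at $h=0$, we deduce that
\begin{equation}\label{upper}
\begin{aligned}
\mathcal D&:=\Delta_h\big[\Phi(x+h,y+\kappa Rh)\big]_{h=0}\\
&\phantom{:}=\theta''p^2+\theta'g-|Y|\Delta q(0)\le\theta''p^2+3\theta'g.
\end{aligned}
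\end{equation}

\step{Step 3: a lower bound for $\mathcal D$.} By direct computation,
$$
\mathcal D=\kappa^2\Delta\rho(y)-\Delta\rho(x)-|z|\Delta\mu(x)-2\hat z\cdot J\nabla\mu(x)-\mu(x)\,\Delta_h|z+Jh|\big|_{h=0}.
$$
By \eqref{rho}, and since $0\le\kappa-1\le|J|$, the first two terms add up to at least $-CL^2(|z|+|J|+|J|^2)$. Next,
$$
-\Delta\mu=L\big(2|\nabla\rho|^2-(1-2\rho)\Delta\rho\big)\ge L(2-CL^2).
$$
The last two terms add up to at least $-CL(|J|+|J|^2/|z|)$. Using $|z|<1$, Young's inequality and \eqref{J}, we obtain for small $L$
$$
\mathcal D\ge\frac32L|z|-CL\frac{|J|^2}{|z|}\ge L|z|-CL\frac{\sigma^2}{|z|}.
$$
In case (i), $\sigma=0$, so $\mathcal D>0$, against \eqref{upper}. In case (ii), \eqref{Phi} gives $|z|\ge\theta(t)/2$. If $2CL\le\eta$, then $\mathcal D>-\eta\,\theta'^2p^2/\theta$, against \eqref{upper} and \eqref{theta}.
\qed

Part (i) says that the level sets of $V$ are almost flat.

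\begin{lem}\label{lemma cone}
Let $x_0\in A$, and choose coordinates $x=(x',x_N)$ in which $e_N$ has the direction of $\nabla\rho(x_0)$. Then
\begin{equation}\label{cone}
\partial_NV<0\quad\text{and}\quad|\nabla_{x'}V|\le3L|\partial_NV|\qquad\text{in $A\cap B_1(x_0)$.}
\end{equation}
\end{lem}
\proof{} Let $x\in A\cap B_1(x_0)$ and let $e$ be a unit vector with $e\cdot e_N\ge2L$. Then $e\cdot\nabla\rho(x)>\mu(x)$, so $\Phi(x,x+se)>0$ for small $s>0$. By Lemma \ref{lemma two point}(i), $\partial_eV(x)\le0$. Hence $|\nabla_{x'}V|\le-3L\,\partial_NV$.

The function $-\partial_NV\ge0$ solves a linear equation with locally bounded potential. By the strong maximum principle, the set $\{\nabla V=0\}$ is open in $A$. It is also closed, and $V$ is unbounded in each component of $A$. So it is empty.
\qed

\section{Gradient estimates}\label{section gradient}
Let $P=|\nabla V|^2-2F_0(V)$. For $t\ge t_0$, define
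$$
E(t)=\max\Big(E_0,\max_{\{V=t\}}P\Big),\qquad G(t)=\sqrt{2F_0(t)+E(t)},\qquad\psi(t)=\int_t^{+\infty}\frac{ds}{G(s)},
$$
where $E_0=\max(1,\max_{\{V=t_0\}}P)$. The sets $\{t_0\le V\le t\}$ are compact and contain no critical point of $V$, so $E$ is continuous. Moreover $G\ge1$, the function $\psi$ is finite by \eqref{KO}, and
\begin{equation}\label{gradient}
|\nabla V|\le G(V)\qquad\text{in $\{V\ge t_0\}$.}
\end{equation}

\begin{pro}\label{pro gradient}
If $L$ is small enough, depending on $N$ and $\eta$, then $G$ is nondecreasing and there is a constant $C$ such that
\begin{equation}\label{drift}
\exp\left(-\int_{t_0}^t\frac g{G^2}\,ds\right)\le C\,G(t)^{-1+\eta}\,\psi(t)^{-\eta}\qquad\text{for all $t\ge t_0$.}
\end{equation}
\end{pro}

If $E$ were constant, \eqref{drift} would hold with $\eta=0$. We control the growth of $E$ in two lemmas. The first is crude, but holds at all levels.

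\begin{lem}\label{lemma crude}
$E$ is nondecreasing and locally Lipschitz, and $E'\le2(N-1)G/\psi$ a.e.
\end{lem}
\proof{} Differentiating the equation, we get
\begin{equation}\label{bochner}
\nabla P=2D^2V\,\nabla V-2g(V)\nabla V,\qquad\Delta P=2|D^2V|^2-2g(V)^2.
\end{equation}
In particular, $\Delta P$ is continuous. We claim that if $\phi\in C^2$ touches $E$ from above at some $t>t_0$, then at that point
\begin{equation}\label{viscosity}
G^2\phi''\ge g\phi'+\frac N{2(N-1)}\phi'^2.
\end{equation}
If $E(t)=E_0$, then $t$ is a local minimum of $\phi$ and the claim is clear. Otherwise, $P-\phi(V)$ has a local maximum at a point where $V=t$ and $|\nabla V|=G(t)$. Let $\nu=\nabla V/|\nabla V|$ at this point. The identity $\nabla P=\phi'\nabla V$ gives $V_{\nu\nu}=g+\phi'/2$, so the trace of $D^2V$ on $\nu^\perp$ equals $-\phi'/2$. Therefore
$$
\phi''G^2+\phi'g\ge\Delta P\ge2\Big(g+\frac{\phi'}2\Big)^2+\frac{\phi'^2}{2(N-1)}-2g^2,
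$$
which is \eqref{viscosity}.

Introduce the increasing $C^2$ variable $y(t)=\int_{t_0}^t\exp\big(\int_{t_0}^sg/G^2\big)ds$. By \eqref{viscosity}, no function of $y$ with negative second derivative touches $E$ from above. So $E$ is a convex function of $y$. Being minimal at $t_0$, it is nondecreasing and locally Lipschitz. Furthermore, $E''$ is a measure with nonnegative singular part, and $E$ has a second order expansion at almost every point. At such points, $E$ itself satisfies \eqref{viscosity}.

Let $k=E'/(2G)\ge0$. Using $GG'=g+E'/2$, we obtain
$$
k'\ge\frac{k^2}{(N-1)G}\qquad\text{in the sense of measures.}
$$
If $k(t)>0$, then $-1/k$ is negative and nondecreasing on $(t,+\infty)$, with derivative at least $1/((N-1)G)$ a.e. Integrating, we find $1/k(t)\ge\psi(t)/(N-1)$.
\qed

The second lemma is much more precise, but applies only where $G$ does not grow too fast. Define levels $t_j\to+\infty$ by $\psi(t_j)=2^{-j}\psi(t_0)$, and write $G_j=G(t_j)$.

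\begin{lem}\label{lemma fine}
For each $K>1$ there is a constant $C_K$, depending on $N$ and $K$ only, such that for all large $j$,
$$
G_{j+2}\le KG_j\quad\Longrightarrow\quad E(t_{j+1})-E(t_j)\le C_KL\,G_j^2.
$$
\end{lem}
\proof{} We may assume that $E(t_{j+1})>E(t_j)$. Then there is a point $x_0$ with $V(x_0)=t_{j+1}$ and $P(x_0)=E(t_{j+1})$.

\step{Step 1: rescaling.} Let $r=\psi(t_{j+2})$ and use the coordinates of Lemma \ref{lemma cone}. By \eqref{gradient}, $|\nabla\psi(V)|\le1$ in $\{V\ge t_0\}$. Since $\psi(V(x_0))=2r$, we get $B_r(x_0)\subset\{t_j<V<t_{j+2}\}$. When we move from this ball by at most $8Kr$ in the direction $e_N$, the function $V$ decreases and $\psi(V)$ stays below $(3+8K)r$. So for large $j$,
$$
x_0+rZ\subset\{t_0<V<t_{j+2}\}\cap B_1(x_0),\qquad Z=\{|x'|<\tfrac12,\ -\tfrac12<x_N<8K\}.
$$
For $x\in Z$, set
$$
v(x)=\frac{V(x_0+rx)-t_j}{rG_j},\qquad\tilde P(x)=\frac{P(x_0+rx)-E(t_j)}{G_j^2},\qquad Q=\tilde P^+.
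$$
We must prove that $Q(0)\le C_KL$. In $Z$ we have $|\nabla v|\le K$, $v\le3K$ and $Q\le K^2$. Where $Q>0$, we have $V>t_j$ because $E$ is nondecreasing, and so $|\nabla V|^2>2F_0(t_j)+E(t_j)$. Together with \eqref{cone}, this gives
\begin{equation}\label{positive set}
v>0,\qquad|\nabla v|\ge1,\qquad\partial_Nv\le-\tfrac12\qquad\text{in $\{Q>0\}$.}
\end{equation}

\step{Step 2: $Q$ is small in $L^2$.} Write $v_i=\partial_iv$. All the $v_i$ solve the same linear equation, so for $i<N$ the quotient $\xi_i=v_i/v_N$ satisfies $\dv(v_N^2\nabla\xi_i)=0$. By \eqref{cone}, $|\xi_i|\le3L$. Testing the equation with $\xi_i\zeta^2$, where $\zeta$ is a cut-off function in $Z$, we get
$$
\int_{Z'}v_N^2|\nabla\xi_i|^2\le4\int_Zv_N^2\xi_i^2|\nabla\zeta|^2\le C_KL^2,\qquad Z'=\{|x'|<\tfrac14,\ -\tfrac14<x_N<7K\}.
$$
On the other hand,
$$
\partial_N\tilde P=2\sum_{i=1}^N(v_iv_{iN}-v_Nv_{ii})=-2v_N^2\sum_{i<N}\partial_i\xi_i.
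$$
Hence $\|\partial_NQ\|_{L^2(Z')}\le C_KL$. By \eqref{positive set} and the bound $v\le3K$, the function $Q$ vanishes somewhere on each vertical segment crossing $Z'$. Integrating along these segments, we obtain $\|Q\|_{L^2(Z')}\le C_KL$.

\step{Step 3: $Q$ is small at the origin.} Let $p=|\nabla v|$. From \eqref{bochner} and $|D^2v|\ge|D^2v\,\nabla v|/p$, we get Modica's inequality
$$
p^2\Delta\tilde P\ge2\Delta v\,\nabla v\cdot\nabla\tilde P+\tfrac12|\nabla\tilde P|^2.
$$
Since $\nabla p^2=\nabla\tilde P+2\Delta v\,\nabla v$, it can be written $\dv(p^{-2}\nabla\tilde P)\ge-\frac12p^{-4}|\nabla\tilde P|^2$. Thus $\dv(p^{-2}\nabla e^{\tilde P})\ge0$ in the open set $\{Q>0\}$, where $p\ge1$. Consequently, the nonnegative function $W=e^Q-1$ satisfies
$$
\dv\big(\min(1,p^{-2})\nabla W\big)\ge0\qquad\text{weakly in $Z$.}
$$
The coefficient lies in $[K^{-2},1]$. The De Giorgi-Moser local bound for subsolutions \cite[Theorem 8.17]{gt} gives $W(0)\le C_K\|W\|_{L^2(B_{1/4})}$. As $Q\le W\le e^{K^2}Q$, Step 2 completes the proof.
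\qed

\proof{ of Proposition \ref{pro gradient}} By Lemma \ref{lemma crude}, $G$ is nondecreasing, and
\begin{equation}\label{logG}
\log\frac{G(t)}{G(t_0)}=\int_{t_0}^t\frac g{G^2}\,ds+I(t),\qquad\text{where }I(t)=\int_{t_0}^t\frac{E'}{2G^2}\,ds.
\end{equation}
The same lemma gives $I(t_{j+1})-I(t_j)\le(N-1)\log2$ for every $j$. Choose $K$ such that $(N-1)\log2\le\frac\eta2\log K$, and then $L$ so small that $C_KL\le\eta\log2$. We use Lemma \ref{lemma fine} when $G_{j+2}\le KG_j$, and the previous bound otherwise. For all large $j$, this yields
$$
I(t_{j+1})-I(t_j)\le\eta\log2+\frac\eta2\log\frac{G_{j+2}}{G_j}.
$$
Given $t\in[t_m,t_{m+1}]$, sum over $j\le m-2$ and use the crude bound on the last two intervals:
$$
I(t)\le C+\eta m\log2+\eta\log G_m\le C+\eta\log\frac{G(t)}{\psi(t)}.
$$
Inserting this in \eqref{logG} gives \eqref{drift}.
\qed

\section{Asymptotics of the difference of two solutions}\label{section asymptotics}
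\proof{ of Theorem \ref{theorem main}} Fix $L=L(N,\eta)$ so that the results of Sections \ref{section level} and \ref{section gradient} hold. This determines $\eps_0$ through Lemma \ref{lemma rho}. For $t\ge t_0$, let
$$
\Theta(t)=\Lambda\int_t^{+\infty}\exp\left(-3\int_{t_0}^s\frac g{G^2}\right)ds,
$$
where $\Lambda>0$. By \eqref{drift}, the monotonicity of $G$ and H\"older's inequality,
\begin{align*}
G(t)^{1+\eta}\,\Theta(t)&\le C\Lambda\int_t^{+\infty}G^{-2+4\eta}\psi^{-3\eta}\,ds\\
&\le C\Lambda\left(\int_t^{+\infty}\frac{ds}{G^2}\right)^{1-4\eta}\left(\int_t^{+\infty}\frac{\psi^{-3/4}}G\,ds\right)^{4\eta}.
\end{align*}
The last integral equals $4\psi(t)^{1/4}$ and is bounded. So $\Theta$ is finite, and we choose $\Lambda$ such that $\Theta(t_0)=1$. Let $\theta=\Theta^{1/(1+\eta)}$. Since $G^2\ge F$ for large $t$, \eqref{eta} gives
\begin{equation}\label{thetaG}
\theta(t)G(t)\le C\left(\int_t^{+\infty}\frac{ds}{F(s)}\right)^\alpha\qquad\text{for large $t$.}
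\end{equation}
We have $\Theta''=-3g\Theta'/G^2\ge0$. By \eqref{gradient}, it follows that $\Theta''|\nabla V|^2+3g\Theta'\le0$ on $\{V=t\}$. After division by $(1+\eta)\theta^\eta$, this is \eqref{theta}. So Lemma \ref{lemma two point}(ii) applies.

Take $y\in A$ with $V(y)\ge t_0$, and let $t=\max(u_1(y),u_2(y))\ge V(y)$. Along the ray from $y$ in the direction $-\nabla\rho(y)$, the function $V$ increases to $+\infty$. Let $x$ be the point of this ray where $V(x)=t$. Then
$$
\tfrac12|y-x|\le\Phi(x,y)\le\theta(t).
$$
On the segment $[y,x]$ we have $|\nabla V|\le G(t)$. Recalling \eqref{V}, we conclude that
$$
|u_1(y)-u_2(y)|\le t-V(y)=V(x)-V(y)\le2\theta(t)G(t).
$$
Now \eqref{rate} follows from \eqref{thetaG}. It implies \eqref{limit}, because $1/F$ is integrable at infinity by \eqref{KO}.
\qed

\section{An example: $f(u)=e^{2u}$}\label{section example}
In both of our examples, a second solution is created by changing $f$ at low levels.

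\begin{lem}\label{lemma second}
Let $\Omega$ be a bounded Lipschitz domain, let $f\ge0$ be smooth, and let $u_1\ge m$ solve \eqref{main}. One can modify $f$ on $(-\infty,m)$, keeping it smooth and nonnegative, so that \eqref{main} has a solution $u_2<u_1$.
\end{lem}
\proof{} Take a ball $B_r(x_0)\Subset\Omega$ and a radial function $h$, harmonic away from $x_0$, such that $h>u_1$ on $\partial B_r(x_0)$ and $h\to-\infty$ at $x_0$. Modify $h$ near $x_0$, within the set $\{h<m-1\}$, so that it becomes smooth and stays below $m-1$ there. Next, modify $f$ so that $f\ge\max\Delta h$ on $[\min h,m-1]$ and $f(T)=0$, where $T=\min h-1$.

Then $\Delta h\le f(h)$ in $B_r(x_0)$. By Kato's inequality, the function equal to $\min(u_1,h)$ in $B_r(x_0)$ and to $u_1$ elsewhere is a barrier in $\Omega$. Lemma \ref{lemma minimal} gives a large solution $u_2\le u_1$ with $u_2(x_0)<u_1(x_0)$. The strong maximum principle gives $u_2<u_1$ everywhere.
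\qed

\proof{ of Proposition \ref{pro exponent}} Let $\varphi$ be holomorphic in the unit disc, with
$$
\varphi'(\zeta)=\frac1{10-\log(1-\zeta)}.
$$
Then $\varphi'$ is continuous on the closed disc and has positive real part, except at $\zeta=1$ where it vanishes. So $\varphi$ is injective on the closed disc. Since $\arg\varphi'$ also extends continuously, the image $\Omega$ of the disc is a $C^1$ domain. Writing $s=1-|\zeta|^2$, the formula
$$
u_1(\varphi(\zeta))=\log\frac2{s|\varphi'(\zeta)|}
$$
defines a large solution of $\Delta u=e^{2u}$ in $\Omega$. Let $u_2<u_1$ be given by Lemma \ref{lemma second}. For small $s$, the positive function $w=(u_1-u_2)\circ\varphi$ satisfies
$$
\Delta w=\frac4{s^2}(1-e^{-2w})\le\frac8{s^2}w,
$$
whereas $\Delta(s^2+2s^3)=8+32s-72s^2\ge8s^{-2}(s^2+2s^3)$. By the maximum principle, $w\ge cs^2$ near the unit circle. Hence
$$
\big(e^{2u_1}(u_1-u_2)\big)(\varphi(\zeta))\ge\frac{4c}{|\varphi'(\zeta)|^2}\to+\infty\qquad\text{as $\zeta\to1$.}
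$$
Since $\int_{u_1}^{+\infty}dt/F\sim e^{-2u_1}$, estimate \eqref{rate} fails for $\alpha=1$. Finally, $u_1-u_2\to0$ by Theorem \ref{theorem main}, so $F(u_1)-F(u_2)\sim e^{2u_1}(u_1-u_2)$ is unbounded.
\qed

\section{A counter-example in a Lipschitz domain}\label{section counter}
We now prove Theorem \ref{theorem counter}. The domain is the complement of a self-similar family of thin parallel needles, accumulating at the origin. At each scale, the needles make the solutions almost constant on a small ball $D$. We give $f$ a negative slope at that constant value, which amplifies $u_1-u_2$. The positive slope that $f$ needs elsewhere costs much less, and when $N\ge4$ thin needles absorb almost nothing. So $u_1-u_2$ gains a fixed factor from each scale to the next.

The notation of this section is independent of the previous ones. We write $N=n+1$ with $n\ge3$, and $x=(x',z)\in\R^n\times\R$. The constants $C,c$ depend on $n$ only.

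\proof{ of Theorem \ref{theorem counter}}
\step{Step 1: the nonlinearity.} Let $\mathcal P=\{\pm e_1,\dots,\pm e_n\}\subset\R^n$ and
$$
\Pi(x')=\sum_{p\in\mathcal P}|x'-p|^{2-n}.
$$
This function is harmonic off $\mathcal P$, and invariant under permutations and sign changes of the coordinates. So its Taylor terms of degrees $1$, $2$ and $3$ at the origin vanish, and $|\Pi-2n|\le C_*|x'|^4$ for $|x'|\le1/2$, with $C_*=C_*(n)$. Fix $R_0=R_0(n)\ge2$ such that $\Pi\le1/4$ for $|x'|\ge R_0$.

For $s\in(0,1/2)$, let $\eta=2C_*s^4$, and let $D\subset\R^N$ be the ball of centre $(se_1/2,0)$ and radius $s/4$. Then
\begin{equation}\label{plateau}
|\Pi-2n|\le\eta/2\qquad\text{in $\overline B_s\supset D$.}
\end{equation}
Let $\Psi_1(x)$ and $\Psi_2(x')$ be the Newtonian potentials, in $\R^N$ and $\R^n$ respectively, defined by
$$
-\Delta\Psi_1=\one_D,\qquad-\Delta\Psi_2=4\eta\,\one_{\{|x'|<R_0\}}.
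$$
We have $0\le\Psi_1\le Cs^2$ and $0\le\Psi_2\le C\eta$ everywhere, and $\Psi_1\ge cs^2$ in $\overline B_s$. Since $\eta$ is of order $s^4$, we can fix $s$, and then $\kappa\in(0,1/2)$, so that
\begin{equation}\label{gain}
\eta\le\tfrac12,\qquad\Psi_1\le1,\qquad\kappa\Psi_2\le\eta/4,\qquad\Psi_1-\Psi_2\ge\eta\ \text{ in $\overline B_s$.}
\end{equation}
Choose $b\in C^\infty(\R)$, positive in $(1,4n)$ and zero elsewhere, such that
$$
b\le4\eta,\qquad b'\le2\eta,\qquad b'=-1\ \text{ on $[2n-\eta,2n+\eta]$.}
$$
Let $\eps=c_0\kappa\eta$, where $c_0=c_0(n)$ is small. In particular, $(1+\eps)^{n-1}\le2$. Fix $M\ge(16n+4)/\eps$ so large that $\varrho:=M^{-1/(n-2)}\le1/16$. For $\lambda\in(0,1/2)$, to be chosen in Step 2, set
$$
f(t)=\kappa\sum_{j\ge0}M^j\lambda^{-2j}\,b(M^{-j}t).
$$
The terms have disjoint supports. So $f$ is smooth and nonnegative, and \eqref{positivity} holds with $a=1+\eps$. For $t\ge4nM^j$, we have $F(t)\ge M^{2j}\lambda^{-2j}F(4n)$. Hence \eqref{KO} holds, and there is a number $\ell$, \emph{independent of $\lambda$}, such that
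\begin{equation}\label{ell}
2^N\int_a^{+\infty}\frac{dt}{\sqrt{F(t)}}\le\ell.
\end{equation}

\step{Step 2: the domain.} Put $R_1=2\ell+3$. We choose the remaining parameters in the following order.
\begin{itemize}
\item $R_2\ge R_0$, such that $(R_1/R_2)^{n-2}\le\eps$, and $\Pi\le\eps$ for $|x'|\ge R_2$.
\item $R>R_2$, such that $\Psi_1\le\eps$ on $\partial B_R$ and $M\Gamma\le\eps$ in $B_1$, where
$$
\Gamma(x)=\sum_\pm\left(\frac{2R_2}{|x\pm Re_N|}\right)^{N-2}.
$$
Let $S=\partial B_R\cap\{|x'|\ge R_2\}$. Then $\Gamma$ is harmonic in $B_R$, and $\Gamma\ge1$ on $\partial B_R\setminus S$.
\item $\lambda$, such that $\lambda R\le\min(s,\eps)$, $\ R_1\lambda\le\eps\varrho$, and $2M(4R_1\lambda/s)^{n-2}\le\eps$.
\item $H\ge\lambda^{-2}$, such that $2M(R^2+\lambda^{-4})H^{-2}\le\eps/2$. Finally, $\vartheta=\lambda/(R+2H)$.
\end{itemize}
Define
$$
\gamma(x')=\max\Big\{-1,\ \sup_{j\ge0,\ p\in\mathcal P}\Big(\lambda^jR-\frac1\vartheta\big(|x'-\lambda^jp|-\lambda^j\varrho\big)^+\Big)\Big\},
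$$
$$
\Omega=\{(x',z):\ |x'|<2,\ \gamma(x')<z<R+1\}.
$$
The function $\gamma$ is $\vartheta^{-1}$-Lipschitz, $\gamma\le R$, $\gamma(0)=0$, and $\gamma=-1$ for $|x'|\ge3/2$. So $\Omega$ is a bounded Lipschitz domain, and $0\in\partial\Omega$.

Let $\Omega_k=\lambda^{-k}\Omega$, with $k$ large. The needles bounding $\Omega_k$ are indexed by $j\ge-k$ and $p\in\mathcal P$. In the region $z>-2H$, the needle $(j,p)$ lies within $|x'-\lambda^jp|\le\lambda^j\varrho+\vartheta(\lambda^jR+2H)$. Therefore, inside $\{|x'|<\frac34\lambda^{-2},\ |z|<2H\}$,
\begin{equation}\label{needles}
\R^N\setminus\Omega_k\ \subset\ \{|x'|\le3\lambda\}\ \cup\bigcup_{j\in\{-1,0\},\ p\in\mathcal P}\{|x'-\lambda^jp|\le\lambda^j(\varrho+\lambda)\}.
\end{equation}
Moreover, $\R^N\setminus\Omega_k$ contains the cylinders $\overline B_R\cap\{|x'-p|\le\varrho\}$, $p\in\mathcal P$.

\step{Step 3: the two solutions.} Let $Z(r)$ be equal to $a$ for $r\le\ell$. For $r>\ell$, let it be the radial solution of $\Delta Z=f(Z)$ with $Z(\ell)=a$, $Z'(\ell)=0$. It is nondecreasing, and $(r^{2N-2}Z'^2)'=2r^{2N-2}f(Z)Z'$. So $Z'^2\ge2^{3-2N}F(Z)$ as long as $r\le2\ell$. By \eqref{ell}, $Z$ blows up at a radius smaller than $2\ell$.

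For $t\ge1$ and $j\ge0$, we have $f(M^jt)=M^j\lambda^{-2j}f(t)$. Hence $M^jZ(\lambda^{-j}|x-x_0|)$ is a barrier, with $T=0$, whenever $x_0\in\Omega$ and $d(x_0)\ge2\ell\lambda^j$. Lemma \ref{lemma minimal} gives a solution $u_1\ge0$ of \eqref{main} such that
\begin{equation}\label{KO bound}
u_1(x)\le(1+\eps)M^j\qquad\text{if $d(x)\ge2\ell\lambda^j$, $\ j\ge0$.}
\end{equation}
By Lemma \ref{lemma second}, after a modification of $f$ on $(-\infty,0)$, there is a second solution $u_2<u_1$.

Set $v_i(x)=M^{-k}u_i(\lambda^kx)$. Since $u_2$ blows up at the origin, for large $k$ we have $0\le v_2<v_1$ in $\overline B_R\cap\Omega_k$. In this set, $\Delta v_i=f_k(v_i)$, where $f_k(t)=\kappa\sum_{j\ge-k}M^j\lambda^{-2j}b(M^{-j}t)$. Note that
\begin{equation}\label{fk}
f_k\le4\kappa\eta,\quad f_k'\le2\kappa\eta\ \text{ on $[0,M]$};\qquad f_k\le\lambda^2,\quad f_k'\le\lambda^2\ \text{ on $[0,1]$.}
\end{equation}

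\step{Step 4: an upper bound.} Let $\mathcal U$ be the set where $|z|<H$, $\ R_1\lambda<|x'|<\lambda^{-2}/2$, and
$$
|x'-\lambda^jp|>(1+\eps)\lambda^j\varrho\qquad\text{for all $j\in\{-1,0\}$, $p\in\mathcal P$.}
$$
By \eqref{needles} and the inequality $R_1\lambda\le\eps\varrho$, the distance to $\R^N\setminus\Omega_k$ is at least $2\ell\lambda$ on $\overline{\mathcal U}$. It is at least $2\ell$ on the parts of $\partial\mathcal U$ corresponding to $j=-1$, and at least $2\ell/\lambda$ on the part $|x'|=\lambda^{-2}/2$. By \eqref{KO bound}, on these three sets $v_1$ is at most $(1+\eps)M$, $\ 1+\eps$ and $(1+\eps)/M$ respectively. Let
$$
Y(x')=\frac{(1+\eps)^{n-1}}M\,\Pi(x')+2\left(\frac{R_1\lambda}{|x'|}\right)^{n-2}.
$$
Then
$$
v_1\le MY+\frac{(1+\eps)^{n-1}\Pi(\lambda x')+2}M+\frac{2M}{H^2}\Big(z^2-\frac{|x'|^2}n+\lambda^{-4}\Big)
$$
on $\partial\mathcal U$. The right-hand side is harmonic and $v_1$ is subharmonic, so the inequality holds in $\mathcal U$. Since $Y\ge1$ on $\overline B_R\setminus\mathcal U$, our choice of $M$ and $H$ gives
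\begin{equation}\label{upper v}
\overline B_R\cap\{Y<1\}\subset\Omega_k,\qquad v_1\le MY+\eps\ \text{ in $\overline B_R\cap\{Y<1\}$.}
\end{equation}
For $|x'|\ge s/4$, we have $MY\le(1+\eps)^{n-1}\Pi+\eps$. In particular,
\begin{equation}\label{upper v bis}
v_1<1\ \text{ in $\overline B_R\cap\{|x'|\ge R_0\}$},\qquad v_1\le\Pi+C\eps\ \text{ in $D$.}
\end{equation}

\step{Step 5: a lower bound.} Let $\tilde v=\min(v_2,M)$, extended by $M$ outside $\Omega_k$. This function is continuous and nonnegative in $\overline B_R$. By Kato's inequality, \eqref{fk} and \eqref{upper v bis},
$$
\Delta\tilde v\le4\kappa\eta\,\one_{\{|x'|<R_0\}}+\lambda^2\qquad\text{in $B_R$.}
$$
Consider, in $B_R$ minus the cylinders $\{|x'-p|\le\varrho\}$, the function
$$
W_0=(1-\eps)\Pi-\eps-\kappa\Psi_2-M\Gamma-\lambda^2(R^2-|x|^2).
$$
In this set, $\Delta W_0\ge\Delta\tilde v$ and $(1-\eps)\Pi\le(1-\eps)(M+2n)\le M$. On the cylinders, $W_0\le M=\tilde v$. On the rest of the boundary, $W_0\le0\le\tilde v$, because either $\Pi\le\eps$ or $\Gamma\ge1$. So $\tilde v\ge W_0$. In particular, $v_2\ge\Pi-\eta/4-C\eps$ in $D$. Combining this with \eqref{plateau} and \eqref{upper v bis}, we obtain for small $c_0$
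\begin{equation}\label{in D}
2n-\eta\le v_2<v_1\le2n+\eta\qquad\text{in $D$.}
\end{equation}

\step{Step 6: amplification.} Let $O=B_R\cap\{Y<1/2\}$. By \eqref{upper v}, $\overline O$ is a compact subset of $\Omega_k$ on which $v_1<M$. It contains $S$. Define
$$
m_k=\min_{\lambda^kS}(u_1-u_2)>0,\qquad w(x)=\frac{(u_1-u_2)(\lambda^kx)}{m_k}.
$$
Then $w>0$ in $\overline O$, $\ w\ge1$ on $S$, and $\Delta w=qw$ in $O$, where $q=\frac{f_k(v_1)-f_k(v_2)}{v_1-v_2}$. By \eqref{fk}, \eqref{upper v bis} and \eqref{in D},
\begin{equation}\label{potential}
q\le2\kappa\eta\,\one_{\{|x'|<R_0\}}+\lambda^2\ \text{ in $O$},\qquad q=-\kappa\ \text{ in $D$.}
\end{equation}
We compare $w$ with
$$
W=1-\eps+\kappa(\Psi_1-\Psi_2)-4Y-2\Gamma-\lambda^2(R^2-|x|^2).
$$
We have $W\le2-4Y-2\Gamma$ in $\overline O$, and $W\le1$ on $S$. Hence $W\le w$ on $\partial O$. The set $D\cup\lambda S$ is contained in $\overline B_s$, and on it $Y\le C\eps$ and $\Gamma\le\eps$. So it lies in $O$, and \eqref{gain} gives, for small $c_0$,
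\begin{equation}\label{W large}
W\ge1+\kappa\eta-C\eps\ge1+\frac{\kappa\eta}2\qquad\text{on $D\cup\lambda S$.}
\end{equation}
Now
$$
\Delta W=-\kappa\one_D+4\kappa\eta\,\one_{\{|x'|<R_0\}}+2N\lambda^2.
$$
Since $W\le2$ in $O$ and $W\ge1$ in $D$, \eqref{potential} shows that $\Delta W\ge qW$ wherever $W\ge0$. Therefore
$$
\dv\big(w^2\nabla(W/w)\big)=w\Delta W-W\Delta w\ge0\qquad\text{in $O\cap\{W>w\}$.}
$$
By the maximum principle, this set is empty. Applying \eqref{W large} on $\lambda S$, we conclude that
$$
m_{k+1}\ge\Big(1+\frac{\kappa\eta}2\Big)m_k\qquad\text{for all large $k$.}
$$
So $m_k\to+\infty$, while the sets $\lambda^kS$ shrink to the boundary point $0$.
\qed

\end{document}
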